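# Exact line shapes and decay times in compactified HEIDI models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In compact HEIDI models the Higgs field mixes with the Kaluza-Klein tower of a singlet scalar on a circle of radius $R$. We obtain their four-lepton signal in closed form for all parameters, including the full tower and all interference. The spectrum smeared with resolution $\sigma$ is independent of $R$ up to a term of order $e^{-2\pi^2R^2\sigma^2}$, but it is not the visible spectrum of the non-compact model: the rate which is invisible there returns with a delay, whose distribution we derive. As a result, the observed Higgs peak can consist of a million states and be twenty times wider than in the Standard Model, while its on-shell and off-shell rates change by less than one percent.

## I. Introduction

The scalar discovered at 125 GeV has the production and decay rates expected in the Standard Model (SM). Its predicted width of 4.1 MeV, however, lies far below the resolution of the LHC detectors. That the peak is a single narrow particle is therefore an inference and not a direct observation.

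HEIDI models [1–3] provide a renormalizable setting in which to test this inference. In them, the Higgs field mixes with a higher-dimensional singlet and is spread over many mass eigenstates (see also Ref. [4]). Studies made after the discovery use infinite extra dimensions, where the continuum is invisible [5]. The same conclusion is reached for other bulk scalars by replacing the Kaluza-Klein (KK) sum with an integral [6]. If the Higgs mass lies inside the continuum, the limit of 10.7% on invisible decays [7] then restricts the additional width to 0.5 MeV.

The compact model was studied by Christensen, Fuks, Reuter and Speckner [8]. They truncated the tower, gave each mode its own width, and simulated the golden channel $gg\to ZZ^{(*)}\to4\ell$ at four points with $R^{-1}=10$ or 50 GeV. They found combs, broad bumps and diffuse tails, and concluded that the scalar sector might be hard to discover. None of these points has a 125 GeV peak of SM strength, and the method does not extend to very dense towers.

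Some features of dense towers are known from other models. Stephanov pointed out that they lead to displaced vertices [9]. Megías, Pérez-Victoria and Quirós [10] showed in a toy model that a tower evolves like a continuum up to times of the order of the inverse spacing, and that the continuum and large-time limits do not commute. It is also known that a singlet tuned close to 125 GeV can share the Higgs signal unnoticed [11].

In this work we solve the golden channel of the compact model analytically. We show that the agreement between tower and continuum is an exact identity up to the time $2\pi R$, and turn this into explicit error bounds for measured spectra. We also derive the distribution of decay times. These results reveal a region, needing no tuned degeneracy, in which the tower hides inside the observed peak. There the coupling $g^2$ exceeds the limit for the non-compact model by a factor of 160, and the off-shell method [12] underestimates the width of the peak by a factor of 20. For comparison, a recent survey of scalar extensions found that the off-shell bound weakens by at most a factor of about two [13].

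Sec. II defines the model and Sec. III relates observables to the Higgs propagator. Sec. IV contains the results, and the derivations are collected in Appendix A. All numbers are direct evaluations of the formulae given; no simulation is involved.

## II. The model

### A. Lagrangian and spectrum

We use the conventions of Ref. [8]. The SM lives at $y=0$ on a circle, and

$$
S=S_{\rm SM}+\int d^4x\int_0^{2\pi R}\!dy\,\Big[\tfrac12\partial_A\Omega\,\partial^A\Omega-\tfrac12m_b^2\Omega^2+g\,\Phi^\dagger\Phi\,\Omega\,\delta(y)\Big],\tag{1}
$$

with $\Phi^\dagger\Phi=(v+h)^2$ in unitarity gauge. In terms of the shifted KK fields $\omega_k$, the mass and cubic terms are

$$
\mathcal L\supset-\frac{m_h^2}{2}h^2-\frac{m_h^2}{2v}h^3+\sum_{k\ge0}\Big[-\frac{m_k^2}{2}\omega_k^2+\epsilon_k\,\omega_k\Big(h+\frac{h^2}{2v}\Big)\Big],\tag{2}
$$

where $m_k^2=m_b^2+k^2/R^2$ and $\epsilon_k=2gv/\sqrt{(1+\delta_{k0})\pi R}$. We abbreviate

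$$
a=2g^2v^2,\qquad q=\sqrt{s-m_b^2}\quad({\rm Im}\,q\ge0),\qquad b=a/q .
$$

The tower and its non-compact counterpart enter through

$$
\Sigma_R(s)=\sum_k\frac{\epsilon_k^2}{s-m_k^2}=b\cot(\pi Rq),\qquad \Sigma_\infty(s)=-ib.\tag{3}
$$

The masses $\lambda_k$ of the eigenstates $\phi_k$ solve $s-m_h^2=\Sigma_R(s)$, and the vacuum is stable if $m_h^2+\Sigma_R(0)>0$. Writing $h=\sum_k\xi_k\phi_k$, the weights $w_k=\xi_k^2$ sum to one and obey [8]

$$
w_k^{-1}=1-\Sigma_R'=1+\frac{s-m_h^2}{2q^2}+\frac{\pi R}{2a}\big[(s-m_h^2)^2+b^2\big]\quad\text{at }s=\lambda_k^2 .\tag{4}
$$

### B. SM couplings and self-couplings

Each $\phi_k$ couples to fermions and gauge bosons with $\xi_k$ times the SM strength. The trilinear scalar vertex is (Appendix A.1)

$$
-\frac iv\,\xi_i\xi_j\xi_k\,(\lambda_i^2+\lambda_j^2+\lambda_k^2).\tag{5}
$$

This corrects the rule printed in Ref. [8], where the mixing term enters the mass matrix with the opposite sign. The masses and weights are not affected.

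It is convenient to use the gauge-invariant field $\chi=(\Phi^\dagger\Phi-v^2)/2v=h+h^2/2v$. In terms of $\chi$ the scalar potential is exactly quadratic, so the $\omega_k$ appear in no interaction vertex. The whole tower thus communicates with the SM through one field.

## III. Prerequisites for the rate calculation

### A. Propagator and widths

Since only $\chi$ interacts, the self-energy matrix has a single nonzero entry $\Pi$. Dyson summation gives

$$
D_R(s)=\frac1{s-m_h^2-\Sigma_R(s)+\Pi(s)},\qquad \Pi(s)=\frac1\pi\int_0^\infty\frac{\gamma(s')\,ds'}{s'-s}.\tag{6}
$$

This includes the off-diagonal widths between the $\phi_k$. With $M=\sqrt s$, the absorptive part at lowest order is

$$
\gamma(s)\equiv M\Gamma(M)=M\Gamma_{\rm SM}(M)+\gamma_{\phi\phi}(s),\qquad 0\le\gamma_{\phi\phi}(s)\le\frac{s^2}{27\pi v^2}.\tag{7}
$$

The cascade term $\gamma_{\phi\phi}$ vanishes for $M<2\lambda_0$. Its upper bound, derived in Appendix A.1, holds however many channels are open. At 300 GeV, for example, $\Gamma_{\rm SM}\simeq8.4$ GeV [14], so at least 60% of the SM branching ratio to $ZZ$ survives.

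We take $\gamma$ to be positive and Hölder continuous for $s>0$. We damp it above the mass range of interest so that $\Pi(0)$ is finite, and assume stability in the form $m_h^2+\Sigma_R(0)-\Pi(0)>0$. On the real axis we write

$$x(s)=s-m_h^2+{\rm Re}\,\Pi(s).$$

The general results hold for every such $\Pi$. In the examples we set $x=s-m^2$, with $m$ the renormalized mass, which drops a one-loop correction shared with the SM. The propagators $D_\infty$ and $D_{\rm SM}$ are defined by replacing $\Sigma_R$ with $\Sigma_\infty$ and with zero, at fixed $\Pi$.

Appendix A.2 shows that each $\rho=-{\rm Im}\,D/\pi$ is a probability density on $s>0$. Because $\Sigma_R$ is real on the real axis,

$$
\rho_R=\frac\gamma\pi|D_R|^2,\qquad \int_0^\infty\rho_R\,ds=1.\tag{8}
$$

### B. Observables

At lowest electroweak order, the gluon fusion amplitude is $\mathcal B+\mathcal A\,D_R(s)$. The continuum amplitude $\mathcal B$ and the product $\mathcal A$ of production and decay vertices are those of the SM, with full top mass dependence. An event count that includes all decay times therefore has the form

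$$
\mathcal O=\mathcal O_B+\int ds\,\big[S(s)|D_R|^2+2\,{\rm Re}\,I(s)D_R\big].
$$

Here $\mathcal O_B$ is the background. The SM functions $S$ and $I$ contain the parton densities, cuts and detector response. Inserting Eq. (8) and the spectral representation of $D_R$ gives

$$
\mathcal O=\mathcal O_B+\int ds\,F(s)\rho_R(s),\qquad F(s)=\frac{\pi S(s)}{\gamma(s)}+2\,{\rm Re}\int\frac{I(s')\,ds'}{s'-s+i0}.\tag{9}
$$

The function $F$ is the prediction, signal plus interference, for one narrow Higgs boson of mass $\sqrt s$. Thus the rate is linear in $\rho_R$, however strongly the resonances overlap. The same holds for the resonant part of any other single-Higgs channel.

## IV. The golden channel for arbitrary radius

### A. Line shape

Eqs. (3), (6) and (8) give

$$
\rho_R(s)=\frac1\pi\,\frac{\gamma}{[x-b\cot(\pi Rq)]^2+\gamma^2}.\tag{10}
$$

Together with Eq. (9), this determines the signal at every point in parameter space, including those of Ref. [8]. The signal vanishes exactly at each unmixed KK mass $m_k$. Between two such zeros $\rho_R$ reaches the value $1/\pi\gamma$, however small the weight of the mode.

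A detector sees a smeared version of this comb, which we compare with

$$
\rho_\infty(s)=\frac1\pi\times\begin{cases}\dfrac{\gamma+b}{x^2+(\gamma+b)^2},&s>m_b^2,\\[2.5ex] \dfrac{\gamma}{\big(x+a/\sqrt{m_b^2-s}\big)^2+\gamma^2},&s<m_b^2.\end{cases}\tag{11}
$$

The two densities satisfy the exact identity (Appendix A.3)

$$
\int ds\,\rho_R(s)\cos(t\sqrt s)=\int ds\,\rho_\infty(s)\cos(t\sqrt s)\qquad\text{for all }|t|\le2\pi R.\tag{12}
$$

Physically, no signal can go around the circle in less than $2\pi R$. The use of finite propagation speed to compare spectra is borrowed from spectral geometry [15].

If $F(s)=\int_0^\infty dt\,f(t)\cos(t\sqrt s)$ with $f$ integrable, it follows that

$$
\Big|\mathcal O-\mathcal O_B-\int ds\,F\rho_\infty\Big|\le2\int_{2\pi R}^\infty|f(t)|\,dt.\tag{13}
$$

In particular, let $\bar\rho(M)$ denote the distribution of $\sqrt s$ after Gaussian smearing with width $\sigma$. Then

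$$
|\bar\rho_R(M)-\bar\rho_\infty(M)|\le\frac{2}{\pi^2R\sigma^2}\,e^{-2\pi^2R^2\sigma^2}.\tag{14}
$$

This bound is independent of $M$, $g$, $m_h$, $m_b$ and the widths. It equals $0.003/\sigma$ for $R^{-1}=2\sigma$ and is below $10^{-9}/\sigma$ for $R^{-1}=\sigma$.

It does not follow that the compact model approaches the non-compact one. The visible signal of the latter is $S|D_\infty|^2$, which accounts for only the fraction $\gamma/(\gamma+b)$ of $\rho_\infty$. In the compact model, Eq. (13) instead amounts to the replacements

$$
D_R\to D_\infty,\qquad |D_R|^2\to\Big(1+\frac b\gamma\Big)|D_\infty|^2\qquad(s>m_b^2).\tag{15}
$$

Turning the KK sum into an integral therefore gives the correct interference, but underestimates the time-integrated signal by the factor $1+b/\gamma$. The extra term is the analogue of compound-nucleus scattering [16]. Whether it is observed depends on when the decays occur.

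### B. Decay times

The proper-time amplitude of an event sample with a real selection profile $u(M)$ is

$$\psi(\tau)=\int dM\,u(M)\,D_R(M^2)\,e^{-iM\tau}.$$

For $M>m_b$, a trip around the circle takes the proper time $T=2\pi RM/q$. In the limit of large $R$, an event of mass $M$ decays at $\tau/T=n$ with probability (Appendix A.4)

$$
p_0=\frac\gamma{\gamma+b},\qquad p_{n\ge1}=\frac b{\gamma+b}\,\vartheta(1-\vartheta)^{n-1},\qquad\vartheta=\frac{4\gamma b}{x^2+(\gamma+b)^2}.\tag{16}
$$

The term $p_0$ is the visible rate of the non-compact model. The others are recurrences of the kind known for a level coupled to an equidistant ladder [17].

The mean decay time obeys an exact rule at every $R$. It is the rate-weighted average of $\tau_W=d\arg D_R/dM$, and

$$
\int_{m_j^2}^{m_k^2}ds\,\rho_R\,\Gamma(M)\,\tau_W=k-j.\tag{17}
$$

This is a local version, with running width, of the quantized mean decay time found by Thiel, Kessler and Barkai [18]. If a mass window contains nearly all the rate and $\Gamma$ varies little across it, then $\langle\tau\rangle\simeq R\,\Delta q/\Gamma$, where $\Delta q$ is the range of $q$ in the window. The mean lifetime thus counts KK levels and measures $R$, independently of $g$.

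### C. A tower inside the 125 GeV peak

We now take $m=125$ GeV, $m/2<m_b<m$ and $\Gamma_0=\Gamma(m)=4.1$ MeV. We define

$$
\beta=\sqrt{1-\frac{m_b^2}{m^2}},\qquad\Gamma_b=\frac{b(m^2)}m=\frac{2g^2v^2}{\beta m^2},\qquad N=\frac{\pi R\,\Gamma_b}{2\beta},\tag{18}
$$

and consider $R^{-1}\ll\Gamma_b\ll\sigma$. For the modes near the peak and for the lowest mode, Eq. (4) gives

$$
w_k\simeq\frac1N\,\frac1{1+4(\lambda_k-m)^2/\Gamma_b^2},\qquad w_0\simeq\frac{2\Gamma_b^2}{\beta^4m^2}.\tag{19}
$$

No single particle resembles the SM Higgs boson. By Eqs. (11) and (13), the cluster as a whole appears as a Breit-Wigner peak of width $\Gamma_0+\Gamma_b$ with the full SM area.

For numerical values we choose $m_b=100$ GeV and $\Gamma_b=80$ MeV. Then $\beta=0.6$, $g^2=6.2$ MeV and $w_0=6\times10^{-6}$. In the non-compact model this point would have an invisible branching ratio of 95%. Since $|\Sigma_R|\le|\Sigma_R(0)|\simeq7.5\ {\rm GeV}^2$ for $s\le0$, the vacuum is stable, and the spacelike propagator changes no more than under a Higgs mass shift of about 30 MeV.

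*On-shell rates.* Let $H(\Delta)=b(s)F(s)\theta(s-m_b^2)$ at $s=m^2+\Delta$. To leading order in the widths (Appendix A.5),

$$
\mathcal O-\mathcal O_{\rm SM}=\frac1\pi\int_0^\infty\frac{d\Delta}{\Delta^2}\,\big[H(\Delta)+H(-\Delta)-2H(0)\big].\tag{20}
$$

Suppose that the observable varies on a mass scale $W$, in the sense that the bracket is bounded in modulus by $2H(0)\min(1,\Delta^2/4m^2W^2)$. The signal then changes by a fraction of at most $2\Gamma_b/\pi W$. This is 0.34% for $W=15$ GeV, and a flat window $|M-m|<W$ loses half that amount.

*Off-shell rates.* By Eq. (15), the ratio of the smeared signal to the SM signal lies between $(1+b/\gamma)^{-1}$ and $1+b/\gamma$. The propagator in the interference term changes by a fraction $b|D_\infty|\le b/|x|$. Above 220 GeV, where $\Gamma_{\rm SM}\ge2.3$ GeV [14], we have

$$
b/\gamma<0.8\%,\qquad b/|x|<2\times10^{-4}.\tag{21}
$$

The ratio of off-shell to on-shell rates [12] therefore returns 4.1 MeV to about one percent, although the peak is 84 MeV wide. This does not contradict Ref. [13], which treats the peak as a single resonance with enhanced couplings.

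*On-shell width limits.* The width is below the direct limit of 330 MeV [19] and the limit of 92 MeV from diphoton interference [20]. The latter method relies on the interference growing as the square root of the width at fixed rate. By Eq. (15), that growth is absent here.

*Lifetime.* Averaging Eq. (16) over the peak, the fraction of events that decay after more than $n$ round trips is

$$
P(\tau>nT)=\frac{\Gamma_b}{\Gamma_0+\Gamma_b}\int_{-\pi/2}^{\pi/2}\frac{d\varphi}\pi\,(1-\vartheta_0\cos^2\varphi)^n,\qquad\vartheta_0=\frac{4\Gamma_0\Gamma_b}{(\Gamma_0+\Gamma_b)^2}.\tag{22}
$$

For $n\vartheta_0\gg1$ this becomes a power law,

$$
P(\tau)\simeq\sqrt{\frac{\tau_0}{\pi\tau}},\qquad\tau_0=\frac N{\Gamma_0}.\tag{23}
$$

The late decays come from the wings of the peak, so a mass window cuts the tail off at $\tau\sim\tau_0(2W/\Gamma_b)^2$.

Table I lists three radii, which share the rates and smeared line shape just described.

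| Point | $R^{-1}$ | $N$ | $c\tau_0$ | $c\langle\tau\rangle$ | $P(c\tau>100\ \mu{\rm m})$ |
|---|---|---|---|---|---|
| IIIa | 20 keV | $1.0\times10^4$ | 0.5 nm | 0.13 μm | 0.13% |
| IIIb | 200 eV | $1.0\times10^6$ | 50 nm | 13 μm | 1.3% |
| IIIc | 0.2 eV | $1.0\times10^9$ | 50 μm | 1.3 cm | 47% |

*Table I. Benchmark points. The mean refers to $110<M<140$ GeV with $\Gamma=\Gamma_0$. The last column is evaluated without a mass window.*

The CMS limit on the Higgs lifetime in the golden channel is $c\tau<57$ μm [21]. Point IIIa lies far below it, and the mean at IIIb is smaller by a factor of four. Point IIIc, with $R\simeq1$ μm, should be testable with existing data. Because the published fit assumes an exponential law, we do not claim an exclusion. In the range of Eq. (23), a limit $P(L)<\varepsilon$ would imply

$$
R\,\Gamma_b<2\beta\,\Gamma_0\,\varepsilon^2L.\tag{24}
$$

Even for $R=30$ μm, only about 2% of the events survive a proper decay length of one metre. Up to such radii the signature is a displaced vertex rather than missing energy.

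## V. Conclusions

We have extended the four simulated spectra of Ref. [8] to a closed formula for the whole parameter space, with explicit bounds on how the smeared spectrum depends on the radius. The formula holds at lowest electroweak order with the width resummed. Within that framework, Eqs. (12)–(14) and (17) are exact, Eq. (16) is a large-radius limit, and Eqs. (20) and (22) are leading terms for a narrow peak.

A compact dimension does not remove any of the Higgs rate; it spreads the rate in mass and in time. The tower can therefore remain hidden after the Higgs discovery, inside the peak itself. Rate measurements at the percent level, on or off shell, do not expose the benchmark points considered here. The sensitive observables are the line width, which measures $g^2$, and the decay time, which measures $R$. A fit of Eq. (22) to four-lepton vertex data would require a detector-level analysis, which we have not attempted.

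## Appendix A: Solving compact HEIDI

### 1. Trilinear coupling and cascade widths

By Eq. (2), the off-diagonal entries of the mass matrix are $-\epsilon_k$. The $\omega_k$ component of $\phi_l$ is therefore $-\xi_l\epsilon_k/(\lambda_l^2-m_k^2)$. Using the eigenvalue equation,

$$
\sum_k\epsilon_k\omega_k=-\sum_l\xi_l\,\Sigma_R(\lambda_l^2)\,\phi_l=m_h^2h-\sum_l\xi_l\lambda_l^2\phi_l .
$$

The cubic terms of Eq. (2) combine to $-(h^2/2v)\sum_l\xi_l\lambda_l^2\phi_l$, which gives Eq. (5).

As a check, the kinetic term reads $\frac12(\partial\chi)^2/(1+2\chi/v)$ in terms of $\chi$. Its cubic part yields the vertex $-i(p_1^2+p_2^2+p_3^2)/v$, which agrees with Eq. (5) on shell.

With this vertex and $r_i=\lambda_i^2/s$, the sum over ordered pairs of open channels is

$$
\gamma_{\phi\phi}=\frac{s^2}{32\pi v^2}\sum_{i,j}w_iw_j\,(1+r_i+r_j)^2\sqrt{(1-r_i-r_j)^2-4r_ir_j}.
$$

For $\zeta=r_i+r_j\in[0,1]$, the factor multiplying $w_iw_j$ is at most $(1+\zeta)^2(1-\zeta)\le32/27$. Since $\sum w_iw_j\le1$, the bound in Eq. (7) follows.

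### 2. The spectral density

For ${\rm Im}\,s>0$ we have ${\rm Im}\,\Sigma\le0$ and ${\rm Im}\,\Pi>0$. Hence $D$ is analytic there with ${\rm Im}\,D<0$. Moreover, $sD\to1$ as $s\to i\infty$. By Nevanlinna's theorem, these properties imply

$$D(s)=\int\frac{d\mu(s')}{s-s'}$$

with a probability measure $\mu$.

On $s\le0$ the function $D^{-1}$ is real and increasing. It is negative at $s=0$ by stability, in all three cases, because $\Sigma_R(0)<\Sigma_\infty(0)<0$. So $\mu$ has no weight on $s\le0$.

Near any $s>0$, $|D|\le1/{\rm Im}\,\Pi$ is bounded. The measure therefore has no singular part, and its density is $-{\rm Im}\,D/\pi$.

### 3. Independence of the radius

Let $C(t)=\int ds\,\rho(s)\cos(t\sqrt s)$, and take $M=\omega+i\eta$ with $\eta>0$. The spectral representation gives

$$
M\,D(M^2)=-i\int_0^\infty dt\,e^{iMt}\,C(t).\tag{A1}
$$

With $z=e^{2\pi iRq}$, Eq. (3) becomes $\Sigma_R=-ib(1+z)/(1-z)$, so that

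$$
D_R-D_\infty=(\Sigma_R-\Sigma_\infty)D_RD_\infty=-\frac{2ia}q\,\frac z{1-z}\,D_RD_\infty.\tag{A2}
$$

We need two estimates. First, for $s'\ge0$ both $|M\pm\sqrt{s'}|$ are at least $\eta$, and one of them is at least $|M|$. Thus $|M^2-s'|\ge\eta|M|$, which gives $|D|\le1/(\eta|M|)$ and $|q|^2\ge\eta|M|$. Second,

$$
2({\rm Im}\,q)^2=|M^2-m_b^2|+m_b^2-{\rm Re}\,M^2\ge|M|^2-{\rm Re}\,M^2=2\eta^2,
$$

so that $|z|\le e^{-2\pi R\eta}$. Together these imply

$$
|M(D_R-D_\infty)|\le\frac{2a\,\eta^{-5/2}|M|^{-3/2}}{e^{2\pi R\eta}-1}.
$$

The right-hand side is integrable in $\omega$, so Eq. (A1) can be inverted for the difference. For $t\ge0$ this gives

$$
|C_R(t)-C_\infty(t)|\le\frac{a\,c_0}{\pi\eta^3}\,\frac{e^{\eta t}}{e^{2\pi R\eta}-1},\qquad c_0=\int_{-\infty}^\infty\frac{d\zeta}{(1+\zeta^2)^{3/4}}<\infty .
$$

For $t\le2\pi R$ the bound vanishes as $\eta\to\infty$, which proves Eq. (12). Eq. (13) follows because $|C_R-C_\infty|\le2$ at all times.

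The Gaussian kernel, reflected at zero mass, has $f(t)=(2/\pi)e^{-\sigma^2t^2/2}\cos Mt$. The inequality $\int_L^\infty e^{-\sigma^2t^2/2}dt\le e^{-\sigma^2L^2/2}/(\sigma^2L)$ with $L=2\pi R$ then gives Eq. (14).

### 4. Decay times

For real $s>m_b^2$, define

$$r=\frac{x+i(\gamma-b)}{x+i(\gamma+b)}=1-2ibD_\infty,\qquad|r|^2=1-\vartheta<1.$$

Then

$$
D_R=D_\infty\frac{1-z}{1-rz}=\sum_{n\ge0}d_nz^n,\qquad d_0=D_\infty,\quad d_{n\ge1}=-2ibD_\infty^2r^{n-1}.\tag{A3}
$$

Let $u$ be smooth with compact support in $M>m_b$, and hold $\Pi$ fixed. On this support the series converges uniformly in $M$ and $R$. With $A=uD_R$, the characteristic function of $\tau/R$ is proportional to

$$
\int\frac{d\tau}{2\pi}\,|\psi|^2e^{i\nu\tau/R}=\int dM\,A(M+\nu/R)\,A^*(M).
$$

After inserting Eq. (A3), the term $(n,n')$ carries the phase $2\pi R(n-n')q+2\pi n\nu M/q+O(1/R)$. As $R\to\infty$, the terms with $n\ne n'$ vanish by the Riemann-Lebesgue lemma. What remains is

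$$
\sum_n\int dM\,u^2|d_n|^2\,e^{2\pi in\nu M/q}.
$$

By Lévy's continuity theorem, $\tau/R$ converges in distribution, with weight $u^2|d_n|^2dM$ at the value $2\pi nM/q$. Dividing $|d_n|^2$ by $\sum_n|d_n|^2=(1+b/\gamma)|D_\infty|^2$ yields Eq. (16). This sum also confirms Eq. (15) independently of Appendix A.3.

At finite $R$, Parseval's theorem gives

$$\langle\tau\rangle=\frac{\int dM\,A^*(-i\partial_MA)}{\int dM\,|A|^2}=\frac{\int dM\,|A|^2\,\tau_W}{\int dM\,|A|^2}.$$

Put $Y=(x-\Sigma_R)/\gamma$, so that $D_R^{-1}=\gamma(Y+i)$. Then $d\arg D_R=dY/(1+Y^2)$ and $\rho_R=1/[\pi\gamma(1+Y^2)]$. With $ds=2M\,dM$ and $\gamma=M\Gamma$,

$$
\rho_R\,\Gamma\,\tau_W\,ds=\frac2\pi\,\frac{dY}{(1+Y^2)^2}.
$$

Between consecutive poles of $\Sigma_R$, $Y$ runs from $-\infty$ to $+\infty$, and the right-hand side integrates to one. This proves Eq. (17). The argument applies to any discrete tower.

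### 5. Narrow clusters

In the upper half-plane,

$$\frac{D_\infty-D_{\rm SM}}a=-\frac iq\,D_\infty D_{\rm SM}$$

is analytic and bounded by $({\rm Im}\,s)^{-5/2}$. As $a$ and $\gamma$ are scaled to zero at fixed $m$, it converges to $-i/[q(s-m^2)^2]$. Because the bound is uniform, the boundary values converge as distributions.

Taking $-{\rm Im}/\pi$, the leading term of $\rho_\infty-\rho_{\rm SM}$ is

$$\frac b\pi\,\theta(s-m_b^2)\,{\rm Re}\,\frac1{(s-m^2+i0)^2}.$$

The last factor is the Hadamard finite part of $\Delta^{-2}$, and integrating against $F$ gives Eq. (20).

For the lifetime, Eq. (16) gives $\sum_{j>n}p_j=(1-\vartheta)^n\,b/(\gamma+b)$. Across a narrow peak we set $\gamma=m\Gamma_0$ and $b=m\Gamma_b$. The substitution $x=(\gamma+b)\tan\varphi$ turns $\rho_\infty ds$ into $d\varphi/\pi$ and $\vartheta$ into $\vartheta_0\cos^2\varphi$, which gives Eq. (22).

For $n\vartheta_0\gg1$ the endpoints dominate, and the integral tends to $(\pi n\vartheta_0)^{-1/2}$. Setting $\tau=nT$ with $T=2\pi R/\beta$ gives Eq. (23).
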